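\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title{A short proof of a density theorem for the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[theorem]{Remark}

\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Event}{\mathcal{E}}
\newcommand{\Fail}{\mathcal{F}}
\newcommand{\Good}{\mathcal{G}}
\newcommand{\cneigh}{\mathcal{CN}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
Tikhomirov proved that, for a universal constant $c>0$ and all large $n$,
the hypercube $Q_n$ is contained in every bipartite graph of edge density at least $1/2$
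whose parts have at least $2^{2n-cn}$ vertices.
We give a short self-contained proof, in which one random construction replaces the three cases
of the original argument. It works for every $c<1/2$, whereas the original proof gives $c=0.03656$.
\end{abstract}

\maketitle

\section{Introduction}

Write $r(H)$ for the {\it Ramsey number} of a graph $H$: the least $N$ for which every
red--blue coloring of the edges of $K_N$ produces a copy of $H$ in one color.
The {\it hypercube} $Q_n$ is the graph on $\{-1,1\}^n$ in which two vectors are joined when they differ
in a single coordinate. The question whether $r(Q_n)=O(2^n)$ goes back to Burr and Erd\H os \cite{BE}.
After work of Beck \cite{Beck}, Graham, R\"odl and Ruci\'nski \cite{GRR}, Shi \cite{Shi},
and Fox and Sudakov \cite{FS09}, the bound $O(2^{2n})$ was reached by Conlon, Fox and Sudakov \cite{CFS};
see also Lee \cite{Lee}. Tikhomirov lowered the exponent by means of the following density theorem,
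which he proved with $c=0.03656$.

\begin{theorem*}[{\cite[Theorem~1.1]{T}}]
For some absolute $c>0$ and all sufficiently large $n$, a bipartite graph of edge density at least $1/2$
with at least $2^{2n-cn}$ vertices in each part contains $Q_n$.
\end{theorem*}

A recent preprint of OpenAI \cite{OAI} presents a proof of the conjectured bound $r(Q_n)=O(2^n)$.
That argument is much longer, and it uses the absence of a cube in {\it both} colors.
The theorem above, which concerns a single color, is therefore a separate statement.

The classical way to embed $Q_n$ into a dense bipartite graph is the {\it dependent random choice}
(see the survey \cite{FS11}). One finds a set in which most $n$--tuples have many common neighbors,
places one parity class of the cube uniformly at random in that set, and embeds the other class greedily.
As shown in \cite{T}, this can fail when the parts have $2^{2n-\eps n}$ vertices,
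because the common neighborhoods may crowd into one small set.
The proof in \cite{T} overcomes this by a trichotomy. Either the common neighborhoods have small overlaps,
or there is a much denser subgraph, or an iterative process extracts a subgraph with a block structure.
Each case has its own embedding procedure.

In this note we show that the host graph does not have to be classified at all.
The same construction works in every dense graph, and it gives a better constant.

\begin{theorem}\label{thmain}
For every $c\in(0,1/2)$ there is $n_0=n_0(c)$ with the following property.
If $n\geq n_0$ and $G=(A,B,E)$ is a bipartite graph with $|A|,|B|\geq 2^{2n-cn}$ and
$|E|\geq\frac12|A|\,|B|$, then $G$ contains a copy of $Q_n$.
\end{theorem}

\begin{Remark}
Applied to the more frequent color between two halves of a complete graph,
Theorem~\ref{thmain} gives $r(Q_n)\leq 2^{3n/2+o(n)}$. This contains \cite[Corollary~1.2]{T},
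but is weaker than the Ramsey bound of \cite{OAI}.
\end{Remark}

Let us describe the idea informally, ignoring small losses in the exponents.
Cut the cube into subcubes by fixing the first $k-1$ coordinates, and give every subcube an {\it anchor},
a uniform random vertex of a large set $S\subset B$.
Send each odd vertex of the cube to a random common neighbor of the anchors of the $k$ subcubes
met by its neighborhood. Sending each even vertex $v$ to its own anchor would now give a homomorphism,
though far from an injective one. Instead, we hide that anchor and consider its conditional distribution given
the images of the neighbors of $v$ and the nearby anchors.
This distribution is supported on admissible images of $v$, and its mean is {\it exactly uniform} on $S$,
whatever the structure of $G$. This is what prevents crowding. The conditional distributions turn out
to give a fractional matching, and Hall's theorem completes the embedding.

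Two size conditions are needed. An odd vertex has about $2^{-k}|A|$ possible images,
and this should exceed $2^n$. Further, each of the $n$ neighbors of $v$ reveals at most about one bit
of information on the anchor, so the conditional distribution has atoms of size at most about $2^n/|B|$.
The $2^{n-k}$ even vertices sharing an anchor may have the same atoms, so $|B|$ should exceed $2^{2n-k}$.
The choice $k\approx n/2$ gives the exponent $3/2$.

Most of the ingredients have appeared before. The partition into subcubes is used in
\cite[Section~5]{T}. The local lemma is used in \cite[Section~4]{CFS} to exclude collisions and bad neighborhoods.
The closest work in method is \cite{OAI}. Conditional distributions of hidden vertices,
the likelihood bound on their atoms, the moment estimate separating near and far vertices,
conditioning in stages, and the final use of Hall's theorem are all among its general tools
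\cite[Sections~1.3 and~3]{OAI}, and Sections~\ref{s:anchors} and~\ref{s:embed} below use simple forms of them.
What we add is the observation that a {\it relative} form of the dependent random choice
(Lemma~\ref{l:drc}) makes these tools work in an arbitrary dense graph,
with one hidden vertex per subcube and no structural alternatives.

The note is organized as follows. Section~\ref{s:prelim} fixes notation and proves the form of the
local lemma that we need. In Section~\ref{s:drc} we choose the set $S$.
Section~\ref{s:anchors} defines the random construction and proves two estimates for it,
and Section~\ref{s:embed} deduces Theorem~\ref{thmain}.
Only Hall's theorem and the inequalities of Markov and Jensen are used without proof.

\section{Notation and preliminaries}\label{s:prelim}

A bipartite graph with parts $A,B$ and edge set $E$ is written $G=(A,B,E)$; its {\it edge density} is
$|E|/(|A|\,|B|)$. For vertices $y_1,\dots,y_j$ in one part, not necessarily distinct,
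$\cneigh(y_1,\dots,y_j)$ is their common neighborhood.

A vertex $v$ of $Q_n$ is {\it even} or {\it odd} according to the parity of the number of its
negative coordinates, and $v^i$ is the neighbor of $v$ obtained by changing the $i$--th coordinate.
We write $\dist$ for the Hamming distance. A ball of radius $s$ in $\{-1,1\}^{k-1}$ has at most $k^s$ points.
All probability spaces are finite, and outcomes of probability zero are discarded.

Hall's theorem \cite{Hall} states that a finite family of sets has distinct representatives provided that,
for every $j$, any $j$ of the sets have at least $j$ elements in their union.

The next lemma is a version of the Lov\'asz local lemma \cite{EL}, together with the standard bound on
the conditioned measure (cf.\ \cite[Theorem~2.1]{HSS}). We include a proof, in the counting style of \cite{R}.

\begin{lemma}[Local lemma]\label{l:lll}
Let $q\geq1$ be an integer and let $(\xi_i)_{i\in I}$ be finitely many independent random variables.
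Consider a finite family of events, in which each event $\Event$ is determined by the variables indexed by
a non-empty set $I(\Event)$ of size at most $q$. Assume that
$$
\sum_{\Event:\,i\in I(\Event)}\Prob(\Event)\leq\frac1{4q}\quad\mbox{for every }i\in I.
$$
Then the event $\mathcal A$ that no member of the family occurs has positive probability, and
$\Exp[\Phi\,|\,\mathcal A]\leq 2\,\Exp\,\Phi$ for every non-negative function $\Phi$ of at most $q$ of the variables.
\end{lemma}
\begin{proof}
For $J\subset I$, let $p(J)$ be the probability that no $\Event$ with $I(\Event)\subset J$ occurs.
We show by induction on $|J|$ that $p(J)\geq(1-\frac1{2q})\,p(J\setminus\{i\})$ for $i\in J$.
Since $(1-\frac1{2q})^q\geq\frac12$, the induction hypothesis gives
$p(J\setminus I(\Event))\leq 2p(J\setminus\{i\})$ whenever $i\in I(\Event)\subset J$. By independence,
$$
p(J\setminus\{i\})-p(J)\leq\sum_{\Event:\,i\in I(\Event)\subset J}\Prob(\Event)\,p(J\setminus I(\Event))
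\leq\frac1{2q}\,p(J\setminus\{i\}),
$$
as claimed. Since $p(\emptyset)=1$, we get $\Prob(\mathcal A)=p(I)>0$.
If $\Phi\geq0$ is determined by the variables indexed by $J$, where $|J|\leq q$, then
$\Exp[\Phi\,{\bf 1}_{\mathcal A}]\leq p(I\setminus J)\,\Exp\,\Phi\leq 2p(I)\,\Exp\,\Phi$.
\end{proof}

\section{The dependent random choice}\label{s:drc}

The usual dependent random choice makes most common neighborhoods large.
We also need that they do not shrink much when one vertex is added to the tuple.
The standard argument (see \cite[Lemma~2.1]{FS09}) can be adjusted to give both properties.

\begin{defi}
Let $G=(A,B,E)$ be a bipartite graph, $k\geq2$ and $\rho>0$.
A tuple $(y_1,\dots,y_k)\in B^k$ is {\bf $\rho$--good} if
$$
|\cneigh(y_1,\dots,y_k)|\geq\rho\,|\cneigh(y_2,\dots,y_k)|
\quad\mbox{and}\quad
|\cneigh(y_1,\dots,y_k)|\geq\rho^k|A|,
$$
and {\bf $\rho$--bad} otherwise.
\end{defi}

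\begin{lemma}\label{l:drc}
Let $G=(A,B,E)$ have edge density at least $1/2$, let $k\geq2$ and $t\geq1$ be integers,
let $\rho\in(0,1/2)$, and put $\delta:=4(2\rho)^t$.
Then there is a set $S\subset B$, contained in the neighborhood of a vertex of $A$, such that
$|S|\geq2^{-t-1}|B|$ and at most $\delta|S|^k$ tuples in $S^k$ are $\rho$--bad.
\end{lemma}
\begin{proof}
Let $S$ be the common neighborhood of $t$ independent uniform vertices of $A$, and put
$\sigma:=|S|/|B|$ and $m:=\Exp\,\sigma^k$. For $y\in B^j$ write $d(y):=|\cneigh(y)|/|A|$.
Then $\Prob\{y\in S^j\}=d(y)^t$, so $\Exp\,\sigma^j$ is the average of $d(y)^t$ over $B^j$.
Jensen's inequality gives
$$
m^{1/k}\geq\Exp\,\sigma\geq2^{-t},\qquad \Exp\,\sigma^{k-1}\leq m^{1-1/k}\leq2^tm.
$$
Let $\beta|B|^k$ be the number of $\rho$--bad tuples in $S^k$. Every $\rho$--bad tuple $y$ satisfies
$d(y)^t\leq\rho^td(y_2,\dots,y_k)^t+\rho^{kt}$, and therefore
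$$
\Exp\,\beta\leq\rho^t\,\Exp\,\sigma^{k-1}+\rho^{kt}\leq\big((2\rho)^t+(2\rho)^{kt}\big)m\leq\delta m/2.
$$
Hence some realization has $\sigma^k-\beta/\delta\geq m/2\geq2^{-kt-1}$.
For this realization, $\sigma\geq2^{-t-1}$ and $\beta\leq\delta\sigma^k$.
\end{proof}

\section{Anchors and weights}\label{s:anchors}

From now on $\eps\in(0,1)$ is fixed, $n$ is sufficiently large in terms of $\eps$,
$k$ is an integer with $2\leq k\leq n$, and $G=(A,B,E)$ is a bipartite graph of edge density at least $1/2$ with
\begin{equation}\label{e:sizes}
|A|\geq2^{n+k+4\eps n},\qquad|B|\geq2^{2n-k+4\eps n}.
\end{equation}
Let $S$ be given by Lemma~\ref{l:drc} with $\rho:=2^{-1-\eps}$ and $t:=\lceil\eps n\rceil$, so that
\begin{equation}\label{e:S}
|S|\geq2^{2n-k+3\eps n-2},\qquad\delta\leq4\cdot2^{-\eps^2n}.
\end{equation}

\medskip

{\bf The random construction.}
For a vertex $v$ of $Q_n$, let $\bar v\in\{-1,1\}^{k-1}$ consist of its first $k-1$ coordinates.
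Every value of $\bar v$ is shared by exactly $2^{n-k}$ even vertices.
Let ${\bf Y}=(Y_z)_{z\in\{-1,1\}^{k-1}}$ be independent uniform elements of $S$, called {\it anchors}, and put
$$
A_z:=\cneigh\big(Y_{z'}:\ \dist(z,z')\leq1\big).
$$
Thus $A_z$ is the common neighborhood of $k$ anchors. It is non-empty, since all vertices of $S$ have a common neighbor.
Given ${\bf Y}$, choose $X_u$ uniformly from $A_{\bar u}$, independently for all odd vertices $u$.

For an even vertex $v$, let $D_v$ be the list consisting of $X_{v^1},\dots,X_{v^n}$ and of the anchors $Y_z$
with $1\leq\dist(z,\bar v)\leq2$. Note that $Y_{\bar v}$ is left out.
Put $M:=2^{k-n-\eps n}$, and for $y\in S$ define
$$
\pi_v(y):=\Prob\{Y_{\bar v}=y\,|\,D_v\},\qquad
w_v(y):=\pi_v(y)\,{\bf 1}_{\{\pi_v(y)\leq M\}}.
$$
The {\it weight} $w_v(y)$ is a function of $D_v$. Since $\Exp\,\pi_v(y)=\Prob\{Y_{\bar v}=y\}$, we have
\begin{equation}\label{e:mean}
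0\leq w_v(y)\leq M,\qquad\Exp\,w_v(y)\leq1/|S|.
\end{equation}
Moreover, $Y_{\bar v}$ is always adjacent to each of $X_{v^1},\dots,X_{v^n}$, and so
\begin{equation}\label{e:support}
w_v(y)>0\quad\mbox{implies}\quad y\in\cneigh(X_{v^1},\dots,X_{v^n}).
\end{equation}

We first show that the truncation at $M$ rarely loses much.
Let $\Good_v$ be the event that, for every neighbor $u$ of $v$, the $k$ anchors defining $A_{\bar u}$
form a $\rho$--good tuple when $Y_{\bar v}$ is listed first. Define the {\it failure} event
$$
\Fail_v:=\Good_v^c\cup\Big\{\sum_{y\in S}w_v(y)<\frac12\Big\}.
$$

\begin{lemma}[Failures are rare]\label{l:fail}
For every even vertex $v$, $\Prob(\Fail_v)\leq20n\,2^{-\eps^2n}$.
\end{lemma}
\begin{proof}
By the choice of $S$, $\Prob(\Good_v^c)\leq n\delta$.
Write $Y:=Y_{\bar v}$ and $X:=(X_{v^1},\dots,X_{v^n})$.
Fix the values of the anchors listed in $D_v$, and let $\Prob'$ be the conditional probability.
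Then $Y$ is still uniform on $S$, and $\Good_v$ takes the form $\{Y\in S'\}$ for a fixed set $S'\subset S$.
Let $C_i$ be the common neighborhood of the $k-1$ fixed anchors which, together with $Y$, define $A_{\overline{v^i}}$,
and put $C:=C_1\times\dots\times C_n$.
Given $Y=y$, the vector $X$ is uniform on $\prod_i(C_i\cap\cneigh(y))\subset C$.
For $y\in S'$ this set has size at least $\rho^n|C|$, so
$$
\Prob'\{Y=y,\ X=x\}\leq\frac1{|S|\,\rho^n|C|}\qquad\mbox{for all }y\in S',\ x\in C.
$$
If $\Good_v$ holds and $\pi_v(Y)>M$, then the value $x$ of $X$ satisfies
$\Prob'\{Y=y\,|\,X=x\}>M$ for some $y\in S'$, and hence $\Prob'\{X=x\}<(M|S|\rho^n|C|)^{-1}$.
Summing over the at most $|C|$ such values $x$, removing the conditioning and using \eqref{e:S}, we get
$$
\Prob\{\pi_v(Y)>M\}\leq n\delta+\frac1{M|S|\rho^n}\leq n\delta+4\cdot2^{-\eps n}.
$$
Finally, $1-\sum_yw_v(y)=\Prob\{\pi_v(Y)>M\,|\,D_v\}$, so Markov's inequality gives
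$$
\Prob(\Fail_v)\leq n\delta+2\big(n\delta+4\cdot2^{-\eps n}\big)\leq20n\,2^{-\eps^2n}.
$$
\end{proof}

Next, we bound the {\it load} $L(y):=\sum_{v\text{ even}}w_v(y)$ of a vertex $y\in S$.

\begin{lemma}[Loads are small]\label{l:load}
We have $\sum_{y\in S}\Exp\,L(y)^n\leq4^{1-n}$.
\end{lemma}
\begin{proof}
Fix $y\in S$ and even vertices $v_1,\dots,v_j$, not necessarily distinct, where $1\leq j<n$.
Put $\Phi:=w_{v_1}(y)\cdots w_{v_j}(y)$.
Call an even vertex $v$ {\it near} if $\dist(\bar v,\bar v_i)\leq4$ for some $i\leq j$.
There are at most $n^5\,2^{n-k}$ near vertices.

Suppose that $v$ is not near. Then $\Phi$ and $w_v(y)$ involve disjoint sets of the variables $X_u$,
so they are conditionally independent given ${\bf Y}$.
Also, $\Exp[\Phi\,|\,{\bf Y}]$ depends only on the anchors within distance $2$ of some $\bar v_i$,
and $\Exp[w_v(y)\,|\,{\bf Y}]$ only on those within distance $2$ of $\bar v$.
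These two sets of anchors are disjoint, so $\Exp[\Phi\,w_v(y)]=\Exp\,\Phi\cdot\Exp\,w_v(y)$.

Using the first bound of \eqref{e:mean} for near vertices and the second for the others, we obtain
$$
\Exp[\Phi\,L(y)]\leq\Big(n^5\,2^{n-k}M+\frac{2^n}{|S|}\Big)\Exp\,\Phi
\leq(n^5+4)\,2^{-\eps n}\,\Exp\,\Phi\leq\frac18\,\Exp\,\Phi.
$$
Summing over $v_1,\dots,v_j$ gives $\Exp\,L(y)^{j+1}\leq\frac18\Exp\,L(y)^j$, and so
$\Exp\,L(y)^n\leq8^{1-n}\,\Exp\,L(y)$. It remains to note that $\sum_yL(y)\leq2^{n-1}$.
\end{proof}

\section{Embedding of the hypercube}\label{s:embed}

\begin{prop}\label{p:main}
For every $\eps\in(0,1)$, all sufficiently large $n$ and every integer $2\leq k\leq n$,
a bipartite graph $G=(A,B,E)$ of edge density at least $1/2$ which satisfies \eqref{e:sizes} contains a copy of $Q_n$.
\end{prop}
\begin{proof}
We look for an outcome of the construction in Section~\ref{s:anchors} with no failures, distinct vertices $X_u$,
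and small loads. To this end we apply Lemma~\ref{l:lll} with $q:=n^3$ to each of the two rounds of sampling.
Throughout, the weights remain the functions of the outcome defined above; they are not recomputed after conditioning.

\medskip

{\bf Choosing the anchors.}
The joint distribution of ${\bf Y}$ and $(X_{v^1},\dots,X_{v^n})$ depends on the even vertex $v$ only through $\bar v$.
Hence $\Prob(\Fail_v\,|\,{\bf Y})$ is the same random variable for all even $v$ with $\bar v=z$.
It is determined by the at most $n^2$ anchors within distance $2$ of $z$.
Let $\Event_z$ be the event that it exceeds $n^{-5}$.
By Lemma~\ref{l:fail} and Markov's inequality, the at most $n^2$ events $\Event_z$ involving a given anchor
have total probability at most
$$
n^2\cdot n^5\cdot20n\,2^{-\eps^2n}\leq\frac1{4q}.
$$
So Lemma~\ref{l:lll} applies. Sample ${\bf Y}$ conditioned on avoiding all the events $\Event_z$.

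\medskip

{\bf Embedding the odd vertices.}
Fix such a value of ${\bf Y}$, so that the $X_u$ are independent and $\Prob(\Fail_v\,|\,{\bf Y})\leq n^{-5}$ for all even $v$.
In particular every $\Good_v$ holds, and so $|A_{\bar u}|\geq\rho^k|A|\geq2^{n+3\eps n}$ for all odd $u$.
Consider the events $\Fail_v$, each determined by $n$ of the variables $X_u$,
together with the collisions $\{X_u=X_{u'}\}$, $u\neq u'$.
Those involving a given $X_u$ have total probability at most
$$
n\cdot n^{-5}+2^n\cdot2^{-n-3\eps n}\leq\frac1{4q}.
$$
So Lemma~\ref{l:lll} applies again. Sample the $X_u$ conditioned on avoiding all these events,
and write $\Exp^*$ for the expectation in the resulting two-round experiment.

Let $\Phi$ be a product of $n$ weights. For fixed ${\bf Y}$ it depends on at most $n^2$ of the $X_u$,
and $\Exp[\Phi\,|\,{\bf Y}]$ depends on at most $n^3$ anchors.
The last assertion of Lemma~\ref{l:lll}, used once for each round, gives
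$$
\Exp^*\Phi\leq2\,\Exp^*\big[\Exp[\Phi\,|\,{\bf Y}]\big]\leq4\,\Exp\,\Phi.
$$
Since $L(y)^n$ is a sum of such products, Lemma~\ref{l:load} yields
$$
\Exp^*\sum_{y\in S}(2L(y))^n\leq4\cdot2^n\cdot4^{1-n}<1.
$$
We may therefore fix an outcome in which the $X_u$ are distinct, no $\Fail_v$ occurs,
and $L(y)\leq1/2$ for all $y\in S$.

\medskip

{\bf Embedding the even vertices.}
Put $N_v:=S\cap\cneigh(X_{v^1},\dots,X_{v^n})$.
Let $W$ be any set of even vertices, and let $T:=\bigcup_{v\in W}N_v$.
Since no $\Fail_v$ occurs, \eqref{e:support} gives
$$
\frac{|W|}2\leq\sum_{v\in W}\sum_{y\in T}w_v(y)\leq\sum_{y\in T}L(y)\leq\frac{|T|}2.
$$
By Hall's theorem, the sets $N_v$ have distinct representatives $y_v\in B$.
The map sending each odd $u$ to $X_u$ and each even $v$ to $y_v$ is an embedding of $Q_n$ into $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmain}]
Take $\eps:=(1/2-c)/5$ and $k:=\lceil n/2\rceil$.
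Then $|A|,|B|\geq2^{3n/2+5\eps n}$, so \eqref{e:sizes} holds for large $n$, and Proposition~\ref{p:main} applies.
\end{proof}

\begin{Remark}[Unbalanced host graphs]
For $k=2$ and $k=n$, Proposition~\ref{p:main} concerns parts of sizes about $2^n$ and $2^{2n}$.
This is the range covered by the classical dependent random choice \cite[Corollary~3.2]{T}.
The other values of $k$ interpolate between these two cases, with the product of the sizes staying at about $2^{3n}$.
We do not know whether Theorem~\ref{thmain} holds for every $c<1$.
\end{Remark}

\end{document}
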